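\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Real Realizations of Laman Graphs]{Real Realizations of Laman Graphs, Transition Systems, and the Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct minimally rigid graphs on $n$ vertices with at least $\kappa^{n-8\sqrt n}$ realizations in the real Euclidean plane, where $\kappa=\Gamma(1/4)^4/(2\pi^3)=2.7864\ldots$ The previously published growth rates are $2.378$ for real realizations and $2.599$ for complex ones. A degeneration of the edge lengths reduces the problem to a loop model of weight $-2$ on the square grid. We bound the entropy of this model from below by $\log\kappa$, using a rigorous nested Bethe ansatz for the Lie superalgebra $\mathfrak{osp}(2|4)$.
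\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A graph with $n$ vertices is a \emph{Laman graph} if it has $2n-3$ edges and every set of $n'\geq 2$ vertices spans at most $2n'-3$ edges. These are the minimally rigid graphs in the plane. For general edge lengths, a Laman graph $G$ has finitely many realizations in $\R^2$ up to orientation-preserving isometries. Their number depends on the lengths, and we denote its largest value by $r(G)$. Let $r(n)$ be the maximum of $r(G)$ over all Laman graphs with $n$ vertices.

The study of the growth of $r(n)$ goes back to Borcea--Streinu \cite{BS}, who proved that $r(n)\leq\binom{2n-4}{n-2}$ and gave examples with about $2.289^n$ real realizations. The upper bound was improved to about $3.465^n$ by Bartzos--Emiris--Tzamos \cite{BET}. The lower bound was raised to $2.300^n$ by Emiris--Moroz \cite{EM}, and to $2.378^n$ by Bartzos--Emiris--Legersk\'y--Tsigaridas \cite{BELT}.

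The number of complex realizations does not depend on the general lengths and can be computed tropically \cite{CGGKLS,CDGMNRS}. For this number, lower bounds of order $2.411^n$, $2.507^n$ and $2.599^n$ were obtained by Jackson--Owen \cite{JO}, Grasegger--Koutschan--Tsigaridas \cite{GKT} and Grasegger \cite{Gr} respectively. They give no lower bound for $r(n)$, since some Laman graphs never have all their realizations real \cite{JO}.

Each of the lower bounds above comes from gluing many copies of one small graph. In the present paper, we use instead a large piece of the square lattice, and we count its real realizations with an exactly solvable model of statistical mechanics.

\subsection{Main results}
Throughout the paper, we set
\begin{equation}\label{eq:kappa}
\kappa=\frac{\Gamma(1/4)^4}{2\pi^3}=2.7864\ldots
\end{equation}

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:main_intro}
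For every $n\geq 3$, there is a planar Laman graph $G$ with $n$ vertices such that
\[ r(G)\geq\kappa^{\,n-8\sqrt n}\,.\]
\end{theorem}

As real realizations are complex realizations, this also improves the complex bound of \cite{Gr}. The proof uses no computer calculation.

Theorem \ref{thm:main_intro} is deduced from an enumerative statement. A \emph{transition} at a $4$-valent vertex is one of the three ways of pairing its half-edges. Consider an $m\times m$ square array of $4$-valent vertices, with $4m$ edges leaving the array. A choice $\tau$ of a transition at every vertex decomposes the array into $2m$ paths and some number $c(\tau)$ of closed curves. We define
\begin{equation}\label{eq:Zm}
Z_m=\sum_\tau(-2)^{c(\tau)}\,.
\end{equation}

\begin{theorem}[=Theorem \ref{thm:entropy}]\label{thm:entropy_intro}
For every $m\geq 1$, we have $Z_m\geq\kappa^{m^2}$.
\end{theorem}

The link between the two theorems is as follows. When the four sides of a quadrilateral become equal, its configuration curve breaks into three circles, indexed by the transitions at the dual vertex. Degenerating the faces of a plane graph one at a time, we attach two real realizations to every choice of transitions which is good in the sense of Definition \ref{def:good}. This is an instance of the familiar principle that the real transverse solutions of a degenerate enumerative problem survive deformation, see \cite{So}. The number of good choices is governed by Martin's recursion \cite{Ma}, at the value studied by Bouchet--Ghier \cite{BG} and Panzer--Yeats \cite{PY}, and this is the origin of the weight $-2$.

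Most of the paper is devoted to Theorem \ref{thm:entropy_intro}. The sum \eqref{eq:Zm} is an integrable point of the intersecting loop model of Martins--Nienhuis--Rietman \cite{MNR}. The Bethe equations of this family of models, and its thermodynamic limit, have been derived in the physics literature \cite{MR,MNR}, and we do not claim the equations as new. To turn such a derivation into a proof, one has to show that the Bethe equations have solutions with the expected distribution, and that the corresponding Bethe vectors are not zero.

We solve the first problem by minimizing an action over configurations in which two families of roots interlace. We avoid the second one by adding sites to the spin chain and sending their parameters to infinity. The Bethe equations are linear in the polynomial whose roots are these parameters, and this leaves enough freedom to make the Bethe vector of the longer chain non-zero. For a lower bound, it is not necessary to know that the eigenvalue so obtained is the largest one.

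\subsection{Future directions}
Theorem \ref{thm:main_intro} does not determine the growth rate of $r(n)$, and we do not know if non-planar graphs can do better. We expect that $Z_m^{1/m^2}$ converges to $\kappa$, so that our estimate for the square grid is optimal, but we only prove the lower bound.

\subsection{Plan of the paper}
In \S\ref{sec:transitions}, we interpret $Z_m$ as a count of transition systems. In \S\ref{sec:real}, we lift transition systems to real realizations. In \S\ref{sec:model}, we introduce the vertex model and bound $Z_m$ in terms of eigenvalues of its transfer matrix. In \S\ref{sec:nesting}, we prove Theorem \ref{thm:nesting}, which produces eigenvalues from solutions of the Bethe equations. In \S\ref{sec:roots}, we construct such solutions. In \S\ref{sec:main}, we combine these results to prove Theorems \ref{thm:main_intro} and \ref{thm:entropy_intro}.

\section{Transition systems}\label{sec:transitions}

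In this section, we remove the signs from \eqref{eq:Zm}. Graphs are allowed to have loops and multiple edges.

\subsection{Admissible transition systems}
Given a transition at a $4$-valent vertex $v$, we \emph{split} $v$ by deleting it and joining the paired half-edges. This may create circles without vertices, which we discard. A \emph{transition system} $\tau$ on a set $S$ of $4$-valent vertices of a graph $H$ is a choice of a transition at each vertex of $S$. We denote by $H_\tau$ the graph obtained by splitting all of them, and by $c(\tau)$ the number of discarded circles. The edges of $H_\tau$ form a perfect matching $\pi(\tau)$ of the half-edges at the vertices outside $S$.

\begin{definition}
Fix an ordering $v_1,\dots,v_N$ of $S$. A transition system on $S$ is \emph{admissible} if, for every $i$, there is no loop at $v_i$ after $v_1,\dots,v_{i-1}$ have been split.
\end{definition}

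The following cancellation is the one underlying the Martin invariant \cite{BG,PY}.

\begin{lemma}\label{lem:signs}
For every matching $\pi$, the number of admissible systems $\tau$ with $\pi(\tau)=\pi$ equals
\[\sum_{\pi(\tau)=\pi}(-2)^{c(\tau)}\,.\]
In particular, it does not depend on the ordering of $S$.
\end{lemma}

\begin{proof}
An admissible system has $c(\tau)=0$. Let $\tau$ be a system which is not admissible, and let $v_i$ be the first vertex at which the condition fails. Changing the transition at $v_i$ changes neither $i$ nor $\pi(\tau)$. If $v_i$ carries one loop, its three transitions create $1,0,0$ circles, and $-2+1+1=0$. If it carries two loops, they create $2,1,1$ circles, and $4-2-2=0$. Hence the systems which are not admissible cancel in groups of three.
\end{proof}

\subsection{The square grid}
Let $B_m$ be the $m\times m$ array of $4$-valent vertices, whose $4m$ outgoing edges end at $1$-valent vertices. By Lemma \ref{lem:signs}, $Z_m$ is the number of admissible systems on the $4$-valent vertices of $B_m$.

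\begin{lemma}\label{lem:submult}
For all $m,l\geq1$, we have $Z_{lm}\leq Z_m^{\,l^2}$.
\end{lemma}

\begin{proof}
Cut $B_{lm}$ into $l^2$ copies of $B_m$ and order the vertices copy by copy. A loop created inside one copy is also a loop in $B_{lm}$. So an admissible system restricts to an admissible system on each copy.
\end{proof}

\section{From transition systems to real realizations}\label{sec:real}

In this section, we construct a Laman graph with $m^2+6m+2$ vertices and at least $2Z_m$ real realizations.

\subsection{Circulations}
Let $H$ be a connected graph without loops, with two trivalent vertices $v_+,v_-$ and $N$ further vertices, all $4$-valent. It has $2N+3$ edges.

A \emph{circulation} $z$ on $H$ assigns a complex number to each half-edge, so that the two numbers on each edge add up to zero, and so do the numbers at each vertex. The \emph{length} of an edge is the modulus of its two numbers. Two edges are \emph{parallel} if their numbers are linearly dependent over $\R$. Two circulations are \emph{congruent} if they differ by a factor of modulus one.

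\begin{definition}
A circulation $z$ is \emph{regular} if all lengths are non-zero, and if the only real functions $\chi$ on the edges for which $\chi z$ is a circulation are the constants.
\end{definition}

Circulations form a complex vector space of dimension $N+2$. Non-zero circulations up to congruence therefore form a manifold of real dimension $2N+3$, which is the number of edges. If all lengths are non-zero, a tangent vector preserving them is a circulation of the form $i\chi z$ with $\chi$ real. So the length map is a local diffeomorphism at every regular circulation, and regular circulations persist under small changes of the lengths.

Assume that $H$ is a plane graph, with dual graph $G$. Then $G$ has $n=N+3$ vertices and $2n-3$ edges. Circulations on $H$ are exactly the systems of edge vectors of the maps from the vertices of $G$ to $\C$. Congruence classes correspond to realizations up to orientation-preserving isometries, and regular circulations give infinitesimally rigid realizations. If there is one of these, the $2n-3$ edge constraints are independent, and so $G$ is a Laman graph.

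\subsection{Real lifts}
We order the $4$-valent vertices of $H$ as $v_1,\dots,v_N$ in such a way that
\begin{equation}\label{eq:order}
\text{each $v_i$ has a neighbour in $\{v_{i+1},\dots,v_N,v_+,v_-\}$.}
\end{equation}

\begin{definition}\label{def:good}
A transition system $\tau$ on $v_1,\dots,v_N$ is \emph{good} if it is admissible and $H_\tau$ consists of three edges joining $v_+$ to $v_-$.
\end{definition}

\begin{proposition}\label{prop:lifts}
If $H$ has $\nu$ good systems, then there are edge lengths for which $H$ has $2\nu$ pairwise non-congruent regular circulations.
\end{proposition}

\begin{proof}
For a system $\tau$ on $v_1,\dots,v_i$, let $\nu(\tau)$ be the number of its good extensions. If $\nu(\tau)>0$, then $H_\tau$ is connected and has no loops. We call an edge of $H_\tau$ \emph{old} if it is an edge of $H$, and \emph{new} if it passes through a split vertex. The set of old edges depends only on $i$. We prove the following by descending induction on $i$, the case $i=0$ being the proposition.

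\smallskip
\emph{There is a positive function $\ell$ on the old edges such that, for every $\tau$ on $v_1,\dots,v_i$, the graph $H_\tau$ has $2\nu(\tau)$ non-congruent regular circulations in which the old edges have lengths $\ell$, and the new edges have length $1$ and are pairwise non-parallel.}
\smallskip

For $i=N$, take $\ell=1$ and the two orientations of the equilateral triangle.

Assume the statement for $i$. Extend $\ell$ by the value $1$ on the edges of $H$ joining $v_i$ to $v_{i+1},\dots,v_N,v_\pm$. Let $\tau$ be a system on $v_1,\dots,v_{i-1}$ with $\nu(\tau)>0$. The four edges of $H_\tau$ at $v_i$ are distinct, and a transition $\sigma$ at $v_i$ merges them into two distinct new edges of $H_{\tau\sigma}$. Each of the $2\nu(\tau\sigma)$ circulations on $H_{\tau\sigma}$ is thus a circulation $z$ on $H_\tau$ with the prescribed lengths. Its four numbers at $v_i$ are $a,-a,b,-b$, with $a$ and $b$ independent over $\R$.

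In particular, $z$ determines $\sigma$, and we obtain $\sum_\sigma2\nu(\tau\sigma)=2\nu(\tau)$ non-congruent circulations. They are regular. Indeed, if $\chi z$ is a circulation, the equation at $v_i$ reads $(\chi_1-\chi_2)a+(\chi_3-\chi_4)b=0$. So $\chi$ descends to $H_{\tau\sigma}$ and is constant. Moreover, two new edges of $H_\tau$ can be parallel in $z$ only if they are paired by $\sigma$.

By \eqref{eq:order}, there is an old edge $f$ at $v_i$, which we choose independently of $\tau$. Change $\ell(f)$ from $1$ to $1+\delta$. For $\delta>0$ small, the finitely many circulations above, for all $\tau$, deform to non-congruent regular circulations, and non-parallel edges stay non-parallel. Suppose that two new edges were paired by $\sigma$. The other pair at $v_i$ consists of $f$ and of an edge of length $1$, so its two numbers no longer add up to zero. Hence neither do the numbers of the two new edges. As these have modulus one and are nearly opposite, the two edges are no longer parallel.
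\end{proof}

\begin{example}
The dual of the triangular prism is the triangular bipyramid, which has $12$ good systems. We recover the $24$ real realizations of the prism \cite{BS}.
\end{example}

\subsection{Closing up the grid}

\begin{construction}\label{con:Gm}
Let $m\geq2$. Label the $1$-valent vertices of $B_m$ by $a_1,\dots,a_{4m}$ in cyclic order, and join them by a cycle. Surround it by a second cycle $b_1,\dots,b_{2m}$, and join $b_j$ to $a_{2j-1}$ and $a_{2j}$ by edges, called spokes. We obtain a $4$-regular plane graph $\widetilde H_m$. Let $H_m$ be the plane graph obtained by replacing $b_1$ with two adjacent vertices $v_+,v_-$, where $v_+$ is joined to $a_1,b_{2m}$ and $v_-$ is joined to $a_2,b_2$. Its dual $G_m$ has $m^2+6m+2$ vertices.
\end{construction}

\begin{proposition}\label{prop:Gm}
The graph $G_m$ is a planar Laman graph, and $r(G_m)\geq2Z_m$.
\end{proposition}

\begin{proof}
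Order the vertices of the grid row by row from left to right, followed by $a_1,\dots,a_{4m}$ and $b_2,\dots,b_{2m}$. This ordering satisfies \eqref{eq:order}. By Proposition \ref{prop:lifts}, it is enough to extend every admissible system $\tau$ on the grid to a good system of $H_m$.

The $4$-regular graph $(\widetilde H_m)_\tau$ is $4$-edge-connected. Indeed, a cut dividing both cycles has at least four edges. A cut dividing exactly one cycle contains two of its edges and a spoke, hence at least four edges because all cuts are even. A cut dividing neither cycle contains all the spokes.

We use Lov\'asz's splitting theorem \cite[Problem 6.53]{Lo} in the following form: any vertex of a $4$-regular $4$-edge-connected graph with at least three vertices can be split so that the result is $4$-edge-connected. We apply it successively to $a_1,\dots,a_{4m},b_2,\dots,b_{2m-1}$. No loop appears, since a loop would give a cut with at most two edges. We are left with four edges between $b_1$ and $b_{2m}$. In $H_m$, two of them end at $v_+$ and two at $v_-$. Pairing edges of different kinds at $b_{2m}$ gives a good system.
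\end{proof}

\section{The orthosymplectic vertex model}\label{sec:model}

In this section, we recall the orthosymplectic $R$-matrix and relate it to $Z_m$. All vector spaces are $\Z/2$-graded, and tensor factors are permuted with the Koszul sign rule. All our linear maps are even, so no other signs occur. Subscripts indicate the tensor factors on which an operator acts.

\subsection{The $R$-matrix}
For $c\in\{0,1,2\}$, let $V_c$ have a basis consisting of even vectors $e_i,\bar e_i$ for $1\leq i\leq c$ and two odd vectors $f_+,f_-$. Define $\beta\colon V_c\otimes V_c\to\C$ by
\[\beta(\bar e_i\otimes e_i)=-\beta(e_i\otimes\bar e_i)=\beta(f_+\otimes f_-)=\beta(f_-\otimes f_+)=1\]
and by zero on the other basis vectors. Put
\[\Omega_c=\sum_{i=1}^c(\bar e_i\otimes e_i-e_i\otimes\bar e_i)-f_+\otimes f_--f_-\otimes f_+\,.\]
Let $P$ be the graded flip of $V_c\otimes V_c$, and let $Q(x)=\beta(x)\Omega_c$. Then $Q^2=(2c-2)Q$ and $PQ=QP=-Q$. Sending the crossings to $-P_{i,i+1}$ and the cup-cap generators to $-Q_{i,i+1}$ defines the standard action of the Brauer algebra with loop value $2-2c$ on the tensor powers of $V_c$, see \cite{BSR}.

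The rational $R$-matrix
\[R(u)=1-\frac Pu+\frac Q{u-c}\]
of Zamolodchikov--Zamolodchikov \cite{ZZ} (see \cite{AACFR} for the graded case) satisfies
\begin{gather}
R_{12}(u)R_{13}(u+u')R_{23}(u')=R_{23}(u')R_{13}(u+u')R_{12}(u)\,,\label{eq:YB}\\
R(u)R(-u)=\alpha(u)\alpha(-u)\,,\qquad\text{where }\alpha(u)=1-\frac1u\,.\label{eq:unit}
\end{gather}
From $P_{13}Q_{12}=Q_{23}Q_{12}$, $Q_{13}Q_{12}=P_{23}Q_{12}$ and the same identities with the products reversed, we get
\begin{equation}\label{eq:cross}
R_{13}(u+c)Q_{12}=R_{23}(-u)Q_{12}\,,\qquad Q_{12}R_{13}(u+c)=Q_{12}R_{23}(-u)\,.
\end{equation}

Given $z_1,z_2,\omega\in\C^\times$, let $g$ be the diagonal operator with eigenvalues $z_i$, $z_i^{-1}$, $\omega^{\pm1}$ on $e_i$, $\bar e_i$, $f_\pm$. The operator $g\otimes g$ preserves $\beta$ and $\Omega_c$, and so commutes with $R(u)$.

\subsection{Transfer matrices and the grid}
For $\theta_1,\dots,\theta_w\in\C$, the \emph{transfer matrix} is the operator on $V_c^{\otimes w}$ given by
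\[T(u)=\str_0\big(g_0\,R_{0w}(u-\theta_w)\cdots R_{01}(u-\theta_1)\big)\,,\]
where $\str_0$ is the supertrace over an additional copy of $V_c$. We refer to the factors $1,\dots,w$ as \emph{sites}.

\begin{proposition}\label{prop:transfer}
For every $m$, there is a function $b_m(u)$, continuous near $u=1$, with $b_m(1)\leq6^mZ_m$ and with the following property. Let $c=2$ and let $u$ be close to $1$. For infinitely many $w$, let $\Lambda_w$ be an eigenvalue of $T(u)$ on $w$ sites, where all $\theta_j$ are zero and $z_1,z_2,\omega$ are numbers of modulus one which may depend on $w$. Then
\[\limsup_{w\to\infty}|\Lambda_w|^{1/w}\leq b_m(u)^{1/m^2}\,.\]
\end{proposition}

\begin{proof}
We use operator norms for which the given basis is orthonormal. The operator $g$ and the graded permutations are then unitary. We have $T(u)^m=\str(g^{\otimes m}C_w\cdots C_1)$, where the supertrace is over $m$ additional factors $0_1,\dots,0_m$, and $C_j=R_{0_1j}(u)\cdots R_{0_mj}(u)$. Put $b_m(u)=\|C_m\cdots C_1\|$. Grouping the $C_j$ by $m$ gives
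\[|\Lambda_w|^m\leq\|T(u)^m\|\leq6^m\max(1,\|C_1\|)^m\,b_m(u)^{\lfloor w/m\rfloor}\,,\]
and the inequality follows.

At $u=1$, we have $-PR(1)=1-P-Q$. This is the image of the sum of the three Brauer diagrams on two strands, that is, of the three transitions at a vertex. Therefore, up to a sign and a graded permutation, $C_m\cdots C_1$ is the image of the element $\sum_\tau(-2)^{c(\tau)}\pi(\tau)$ of the Brauer algebra on $2m$ strands, where $\tau$ runs over the transition systems of $B_m$. By Lemma \ref{lem:signs}, this element is a sum of $Z_m$ diagrams. Each diagram has at most $m$ cups and $m$ caps, and $\|\beta\|=\|\Omega_2\|=\sqrt6$. Hence $b_m(1)\leq6^mZ_m$.
\end{proof}

\subsection{Spectral data}
We say that $\theta_1,\dots,\theta_w$ are \emph{separated} if $\theta_i-\theta_j\notin\{0,\pm1,\pm2\}$ for $i\neq j$. In this case, writing $R_{ji}$ for $R_{ji}(\theta_j-\theta_i)$, we consider Yang's operators \cite{Ya}
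\[K_j=R_{j,j-1}\cdots R_{j1}\;g_j\;R_{jw}\cdots R_{j,j+1}\,.\]
They are invertible by \eqref{eq:unit}.

\begin{definition}
A \emph{spectral datum} for $V_c$ is a family $(\theta_j,k_j)_{1\leq j\leq w}$, with the $\theta_j$ separated, for which there is a non-zero $\xi\in V_c^{\otimes w}$ with $K_j\xi=k_j\xi$ for all $j$. Its \emph{function} is
\begin{equation}\label{eq:function}
\str g+\sum_{j=1}^w\left(-\frac{k_j}{u-\theta_j}+\frac{k_j^{-1}\prod_{i\neq j}\alpha(\theta_j-\theta_i)\alpha(\theta_i-\theta_j)}{u-\theta_j-c}\right).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:T}
For $c=2$, the transfer matrix $T(u)$ acts on $\xi$ by the function \eqref{eq:function}.
\end{lemma}

\begin{proof}
The operator $T(u)$ tends to $\str g$ at infinity, and has at most simple poles, at the points $\theta_j$ and $\theta_j+c$. We have $\str_0P_{0j}=\str_0Q_{0j}=1$. So the residue at $\theta_j$ is $-K_j$. By \eqref{eq:cross} and $g_0Q_{0j}=g_j^{-1}Q_{0j}$, the residue at $\theta_j+c$ is
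\[R^-_{j,j+1}\cdots R^-_{jw}\;g_j^{-1}\;R^-_{j1}\cdots R^-_{j,j-1}\,,\qquad R^-_{ji}=R_{ji}(\theta_i-\theta_j)\,.\]
By \eqref{eq:unit}, this equals $K_j^{-1}\prod_{i\neq j}\alpha(\theta_j-\theta_i)\alpha(\theta_i-\theta_j)$.
\end{proof}

\begin{example}\label{ex:base}
For $c=0$, the $R$-matrix is diagonal: it multiplies $f_\eps\otimes f_{\eps'}$ by $1+\eps\eps'/u$. So, for separated $\mu_1,\dots,\mu_w$ and signs $\eps_1,\dots,\eps_w$, the numbers
\[k_j=\omega^{\eps_j}\prod_{l\neq j}\Big(1+\frac{\eps_j\eps_l}{\mu_j-\mu_l}\Big)\]
define a spectral datum $(\mu_j,k_j)$ for $V_0$. Comparing residues, its function is
\[-\omega\prod_j\Big(1+\frac{\eps_j}{u-\mu_j}\Big)-\omega^{-1}\prod_j\Big(1-\frac{\eps_j}{u-\mu_j}\Big)\,.\]
\end{example}

\section{From Bethe equations to eigenvalues}\label{sec:nesting}

In this section, we pass from $V_{c-1}$ to $V_c$. We fix $c\in\{1,2\}$ and write $V=V_c$, $V'=V_{c-1}$, $e=e_c$, $\bar e=\bar e_c$ and $z=z_c$. Primes denote objects attached to $V'$.

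\begin{theorem}\label{thm:nesting}
Let $(\lambda_a,k'_a)_{1\leq a\leq M}$ be a spectral datum for $V'$, with function $\Lambda'$, such that $\lambda_a-\lambda_b\notin\Z$ for $a\neq b$. Let $\theta_1,\dots,\theta_w$ be complex numbers with $\lambda_a-\theta_j\notin\Z$, and put $\varphi(u)=\prod_j(u-\theta_j)$ and $q(u)=\prod_a(u-\lambda_a)$. Assume that the Bethe equations
\begin{equation}\label{eq:bethe}
z\,\frac{\varphi(\lambda_a-1)}{\varphi(\lambda_a)}\prod_{b\neq a}\alpha(\lambda_b-\lambda_a)=k'_a\,,\qquad1\leq a\leq M\,,
\end{equation}
hold, and define
\begin{equation}\label{eq:Lambda}
\Lambda(u)=z\,\frac{\varphi(u-1)}{\varphi(u)}\frac{q(u+1)}{q(u)}+\Lambda'(u)+z^{-1}\frac{\varphi(u-c+1)}{\varphi(u-c)}\frac{q(u-c)}{q(u-c+1)}\,.
\end{equation}
\begin{enumerate}
\item[(i)] If the $\theta_j$ are separated, then the numbers
\begin{equation}\label{eq:kj}
k_j=z\prod_{i\neq j}\alpha(\theta_j-\theta_i)\prod_a\alpha(\lambda_a-\theta_j)
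\end{equation}
define a spectral datum $(\theta_j,k_j)$ for $V$, whose function is $\Lambda$.
\item[(ii)] If $c=2$, then $\Lambda(u)$ is an eigenvalue of $T(u)$ for every $u$ different from the points $\theta_j$, $\theta_j+2$, $\lambda_a$, $\lambda_a+1$. Here the $\theta_j$ may coincide.
\end{enumerate}
\end{theorem}

Before proving Theorem \ref{thm:nesting}, we construct Bethe vectors. We write them as matrix products, as in Golinelli--Mallick \cite{GM}, and we diagonalize one entry of the monodromy matrix, as in the factorizing basis of Maillet--Sanchez de Santos \cite{MS}.

\subsection{The auxiliary space}
Give charge $0$, $1$, $2$ to the summands $\C e$, $V'$, $\C\bar e$ of $V$. The $R$-matrix preserves the total charge. Let $X=V^{\otimes M}$, whose factors we call \emph{lines}. For $s\in\{0,1,2\}^M$, let $X(s)$ be the summand in which line $a$ has charge $s_a$.

For an ordering $o$ of the lines, let $L^o(\theta)$ be the product of the operators $R_{a*}(\lambda_a-\theta)$, written from left to right in the order $o$. It acts on $X\otimes V$, the last factor being a site labelled $*$. Let $A^o(\theta)\in\operatorname{End}X$ be its matrix entry from $e$ to $e$ in the site. We use the same notation for ordered subsets of lines. For two sites $i,j$, equation \eqref{eq:YB} gives
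\begin{equation}\label{eq:RLL}
R_{ij}(\theta_i-\theta_j)\,L^o_j(\theta_j)L^o_i(\theta_i)=L^o_i(\theta_i)L^o_j(\theta_j)\,R_{ij}(\theta_i-\theta_j)\,.
\end{equation}
Taking the entry from $e\otimes e$ to $e\otimes e$, we see that the operators $A^o(\theta)$ commute.

A \emph{tail} of $o$ is a set $D$ of lines forming a final segment of $o$. These lines act first. If the site starts in the state $e$, it can only take charge from them. Hence, if $x\in X$ has total charge $d$ on $D$, then
\begin{equation}\label{eq:tail}
L^o(\theta)(x\otimes e)=L^{o\setminus D}(\theta)\big(A^D(\theta)x\otimes e\big)+(\text{terms of charge $<d$ on $D$})\,.
\end{equation}
Write $s'<s$ if $s'\neq s$ and the charge of $s'$ is at most that of $s$ on every tail. By \eqref{eq:tail}, modulo the summands $X(s')$ with $s'<s$, the operator $A^o(\theta)$ acts on $X(s)$ by the scalar
\[\prod_a\alpha_{s_a}(\lambda_a-\theta)\,,\qquad\text{where }\alpha_0=\alpha\,,\quad\alpha_1=1\,,\quad\alpha_2(u)=1+\frac1{u-c}\,.\]
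These $3^M$ functions of $\theta$ are distinct, because the $\lambda_a$ are distinct modulo $\Z$. So $X$ is the direct sum of the corresponding joint eigenspaces $X^o_s$ of the $A^o(\theta)$. The space $X^o_s$ lies in the sum of $X(s)$ and the $X(s')$ with $s'<s$, and it projects isomorphically onto $X(s)$. We identify $X^o_s$ with $X(s)$ by this projection.

Suppose that $a$ immediately precedes $b$ in $o$, and let $\tilde o$ be obtained by exchanging them. By \eqref{eq:YB}, the \emph{exchange operator}
\[R_{ab}(\lambda_a-\lambda_b)/\alpha(\lambda_a-\lambda_b)\]
intertwines $L^o$ with $L^{\tilde o}$. So it maps $X^o_s$ onto $X^{\tilde o}_s$. It is the identity in total charge zero. By \eqref{eq:YB} and \eqref{eq:unit}, a composition of exchange operators depends only on the initial and final orderings.

\begin{lemma}\label{lem:aux}
With the identifications above, the following holds.
\begin{enumerate}
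\item[(a)] The map $x\mapsto L^o(\theta)(x\otimes e)$ sends $X^o_s$ into the sum of the $X^o_{s'}\otimes V$ with $s'_a\leq s_a$ for all $a$.
\item[(b)] If $s'$ and $s$ agree on a tail $D$, its component $X^o_s\to X^o_{s'}\otimes V$ is the analogous component for the lines outside $D$, multiplied by $\prod_{a\in D}\alpha_{s_a}(\lambda_a-\theta)$.
\item[(c)] The exchange operator acts on $X^o_s$ by $1/\alpha(\lambda_a-\lambda_b)$ if $(s_a,s_b)=(1,0)$, and by $R'_{ab}(\lambda_a-\lambda_b)/\alpha(\lambda_a-\lambda_b)$ if $(s_a,s_b)=(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $X$ by the charge on a tail $D$. The subspace of charge at most $d$ is the sum of the $X^o_s$ with $\sum_{a\in D}s_a\leq d$. By \eqref{eq:tail}, the map in (a) preserves this filtration. This proves $s'_a\leq s_a$ when $a$ is the last line, and exchange operators bring any line to the last position. This gives (a).

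On the associated graded space, $A^o$ acts as $A^{o\setminus D}\otimes A^D$. So $X^o_s$ becomes the tensor product of the corresponding eigenspaces for $o\setminus D$ and for $D$, compatibly with our identifications. Now (b) follows from \eqref{eq:tail}.

For (c), apply the same remark to the tail following $b$ and to the tail starting with $a$. The exchange operator preserves the charge on both, so we may assume that $a,b$ are the only lines. Put $u=\lambda_a-\lambda_b$. The eigenspace for $(1,0)$ is $V'\otimes e$, and $R(u)(x\otimes e)=x\otimes e-u^{-1}e\otimes x$. This gives the first case.

An eigenvector for $(1,1)$ has the form $\eta+\gamma\,\bar e\otimes e$, with $\eta\in V'\otimes V'$. Its image under $R(u)$ is an eigenvector for $(1,1)$ in the opposite ordering, and so has no component along $\bar e\otimes e$. That is,
\[\gamma+\frac{\beta(\eta)+\gamma}{u-c}=0\,,\qquad\text{and hence}\qquad\frac{\beta(\eta)+\gamma}{u-c}=\frac{\beta(\eta)}{u-c+1}\,.\]
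The component of the image in $V'\otimes V'$ is therefore
\[\eta-\frac{P\eta}u+\frac{\beta(\eta)\,\Omega_{c-1}}{u-c+1}=R'(u)\eta\,.\qedhere\]
\end{proof}

\subsection{Bethe vectors}
Subsets of lines are ordered increasingly. Let $I$ be such a subset and let $S=(j_1,\dots,j_l)$ be a sequence of sites. We define a linear map
\[\Psi^I_S\colon(V')^{\otimes I}\longrightarrow V^{\otimes S}\]
as follows. View the argument as an element of $X^I_{(1,\dots,1)}$, put all the sites in the state $e$, apply $L^I_{j_1}(\theta_{j_1})\cdots L^I_{j_l}(\theta_{j_l})$, and take the component in which all the lines are in the state $e$.

Let $\xi\in(V')^{\otimes M}$ be an eigenvector for the spectral datum $(\lambda_a,k'_a)$, and put $\Psi_S=\Psi_S^{\{1,\dots,M\}}(\xi)$. Transporting $\xi$ by exchange operators from the increasing ordering, we get a vector $\xi^o\in(V')^{\otimes M}$ for each ordering $o$, and $\Psi_S$ can equally be computed from $\xi^o$ and $L^o$. For disjoint sets of lines, write
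\[F(I,J)=\prod_{a\in I,\,b\in J}\alpha(\lambda_a-\lambda_b)\,.\]

\begin{lemma}\label{lem:coproduct}
For the concatenation of two sequences of sites, we have
\[\Psi_{(S_1,S_2)}=\sum_{I\sqcup J=\{1,\dots,M\}}F(I,J)\prod_{b\in J,\,j\in S_1}\alpha(\lambda_b-\theta_j)\cdot\big(\Psi^I_{S_1}\otimes\Psi^J_{S_2}\big)\big(\xi^{(J,I)}\big)\,.\]
\end{lemma}

\begin{proof}
The sites of $S_2$ act first. By Lemma \ref{lem:aux}(a), the result is a sum of components indexed by the partitions $I\sqcup J$, with $s=1$ on $I$ and $s=0$ on $J$. In the ordering $(J,I)$, Lemma \ref{lem:aux}(b) shows that this component is obtained by applying $\Psi^J_{S_2}$ to $\xi^{(J,I)}$. By Lemma \ref{lem:aux}(c), passing to the ordering $(I,J)$ multiplies it by $F(I,J)$. By Lemma \ref{lem:aux}(b) again, the sites of $S_1$ then act by $\Psi^I_{S_1}$ times the product of the $\alpha(\lambda_b-\theta_j)$.
\end{proof}

We call the $\theta_j$ \emph{general} if they are separated and $\lambda_a-\theta_j\notin\{0,\pm1,\pm2\}$ for all $a,j$. From \eqref{eq:RLL}, we have
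\begin{equation}\label{eq:exchange}
R_{ij}(\theta_i-\theta_j)\,\Psi_{(\dots,j,i,\dots)}=\alpha(\theta_i-\theta_j)\,\Psi_{(\dots,i,j,\dots)}\,.
\end{equation}
In particular, for general $\theta_j$, the vanishing of $\Psi_S$ does not depend on the order of the sites.

\begin{lemma}\label{lem:eigen}
If the $\theta_j$ are general and satisfy \eqref{eq:bethe}, then $K_j\Psi_{(w,\dots,1)}=k_j\Psi_{(w,\dots,1)}$, with $k_j$ given by \eqref{eq:kj}.
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, the factors of $K_j$ to the right of $g_j$ move the site $j$ to the left end of the sequence, and the factors to the left of $g_j$ move it from the right end back to its place. So it is enough to prove, for a sequence $S$ of the other sites, that
\begin{equation}\label{eq:cyclic}
g_j\Psi_{(j,S)}=z\prod_a\alpha(\lambda_a-\theta_j)\,\Psi_{(S,j)}\,.
\end{equation}

By Lemma \ref{lem:aux}(c), the equation $K'_a\xi=k'_a\xi$ says that
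\[g_a\,\xi^{(o,a)}=\frac{k'_a}{\prod_{b\neq a}\alpha(\lambda_a-\lambda_b)}\,\xi^{(a,o)}\,,\]
where $o$ is the increasing ordering of the other lines. The same then holds for every ordering $o$ of these lines, because their exchange operators commute with $g_a$. Given a partition $I\sqcup J$, apply this to each $a\in I$ and use \eqref{eq:bethe}. The factors involving two elements of $I$ cancel, and we obtain
\begin{equation}\label{eq:rotate}
g^{\otimes I}\,\xi^{(J,I)}=z^{|I|}\,\frac{F(J,I)}{F(I,J)}\prod_{a\in I}\prod_{i=1}^w\alpha(\lambda_a-\theta_i)\cdot\xi^{(I,J)}\,.
\end{equation}
Since $R$ commutes with $g\otimes g$, we also have $g_j\Psi^I_{(j)}=z^{1-|I|}\,\Psi^I_{(j)}\,g^{\otimes I}$.

Expand the left hand side of \eqref{eq:cyclic} by Lemma \ref{lem:coproduct}. By \eqref{eq:rotate}, the term indexed by $(I,J)$ equals
\[z\prod_a\alpha(\lambda_a-\theta_j)\cdot F(J,I)\prod_{a\in I,\,i\in S}\alpha(\lambda_a-\theta_i)\cdot\big(\Psi^I_{(j)}\otimes\Psi^J_S\big)\big(\xi^{(I,J)}\big)\,.\]
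This is the term indexed by $(J,I)$ in the expansion of the right hand side.
\end{proof}

\subsection{Adding sites at infinity}
The vector of Lemma \ref{lem:eigen} might be zero. We now show that it is non-zero for some longer chain with the same Bethe roots. The point is that, the $\lambda_a$ and $k'_a$ being fixed, \eqref{eq:bethe} is a system of linear equations
\begin{equation}\label{eq:linear}
\varphi(\lambda_a-1)=t_a\,\varphi(\lambda_a)\,,\qquad1\leq a\leq M\,,
\end{equation}
in the polynomial $\varphi$, with constants $t_a\neq0$.

\begin{lemma}\label{lem:nonzero}
For every $W\geq3M+2$, there is a monic solution $\psi$ of \eqref{eq:linear} of degree $W$ whose roots are general and whose Bethe vector is non-zero.
\end{lemma}

\begin{proof}
First take $M$ sites with arbitrary parameters $\theta_1,\dots,\theta_M$, and consider the component of $\Psi_{(1,\dots,M)}$ in $(V')^{\otimes M}$. Iterating Lemma \ref{lem:coproduct}, it is a sum over the permutations $\sigma$ which assign the line $\sigma(j)$ to the site $j$. The term indexed by $\sigma$ is
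\[\prod_j\frac1{\theta_j-\lambda_{\sigma(j)}}\prod_{j<i}\alpha(\lambda_{\sigma(i)}-\theta_j)\]
times a non-zero vector independent of the $\theta_j$. At $\theta_j=\lambda_j-1$, this term vanishes unless $\sigma^{-1}(j)\leq j$ for all $j$, that is, unless $\sigma$ is the identity. The term of the identity does not vanish there. So the sum is not identically zero, and we can fix general $\theta_1,\dots,\theta_M$ with $\Psi_{(1,\dots,M)}\neq0$. Let $\psi_1=\prod_{j=1}^M(u-\theta_j)$.

We take $\psi=\psi_1\psi_2$, where $\psi_2$ is monic of degree $W-M$ and
\[\psi_2(\lambda_a)=1\,,\qquad\psi_2(\lambda_a-1)=t_a\,\psi_1(\lambda_a)/\psi_1(\lambda_a-1)\neq0\,.\]
Such polynomials $\psi_2$ form an affine space. As $W-M\geq2M+2$, vanishing at one given point is either impossible or a condition of codimension one. Vanishing at two given points, or doubly at one, is either impossible or of codimension two. So a generic $\psi_2$ does not vanish on a given finite set, and has no two roots with a given difference. The roots of $\psi$ are then general.

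Let the sites given by the roots of $\psi_2$ act first, and take the component in which they are all in the state $e$. They act by the operators $A^o(\theta_j)$, which are the identity on $X^o_{(1,\dots,1)}$. This component is therefore $\Psi_{(1,\dots,M)}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nesting}]
We first check that, for general $\theta_j$ satisfying \eqref{eq:bethe}, the function \eqref{eq:function} defined by \eqref{eq:kj} equals \eqref{eq:Lambda}. Both tend to $z+\str g'+z^{-1}=\str g$ at infinity. The first term of \eqref{eq:Lambda} has residue $-k_j$ at $\theta_j$, and residue $k'_a$ at $\lambda_a$ by \eqref{eq:bethe}. The last term has residues
\[k_j^{-1}\prod_{i\neq j}\alpha(\theta_j-\theta_i)\alpha(\theta_i-\theta_j)\qquad\text{and}\qquad-(k'_a)^{-1}\prod_{b\neq a}\alpha(\lambda_a-\lambda_b)\alpha(\lambda_b-\lambda_a)\]
at $\theta_j+c$ and $\lambda_a+c-1$ respectively. So the poles of $\Lambda'$ cancel, and the remaining poles are those of \eqref{eq:function}.

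Choose $\psi$ as in Lemma \ref{lem:nonzero}, of degree $W>w$. Having general roots and a non-zero Bethe vector is a Zariski open condition on monic polynomials of degree $W$. It holds for $\psi$, and so for $\psi+\varphi/t$ for all small $t\neq0$. This polynomial satisfies \eqref{eq:linear}. By Lemmas \ref{lem:eigen} and \ref{lem:T}, the conclusions (i) and (ii) hold for the chain of $W$ sites whose parameters are the roots of $\varphi+t\psi$.

Let $t\to0$. Then $w$ of these roots tend to $\theta_1,\dots,\theta_w$ and the others tend to infinity. Since $R(u)$ and $\alpha(u)$ tend to $1$ at infinity, the transfer matrix of the long chain tends to $T(u)\otimes1$, and its eigenvalue tends to $\Lambda(u)$. A limit of eigenvalues is an eigenvalue of the limit, which proves (ii).

If the $\theta_j$ are separated, the first $w$ Yang operators of the long chain tend to $K_j\otimes1$, and their eigenvalues tend to $k_j$. A limit point of the Bethe vectors, scaled to have norm one, is a joint eigenvector of the $K_j\otimes1$. One of its components is a joint eigenvector of the $K_j$, which proves (i).
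\end{proof}

\section{Solutions of the Bethe equations}\label{sec:roots}

In this section, we solve the equations obtained by applying Theorem \ref{thm:nesting} twice, and we determine the distribution of the roots. The use of an action is due to Yang--Yang \cite{YY}, and convexity in the distribution of the roots was used for the six-vertex model by Dorlas--Samsonov \cite{DS}.

\subsection{Logarithmic form}
Let $w\geq3$ be odd, and let $\eps_j=(-1)^{j-1}$ for $1\leq j\leq w$. For $n=1,2$, put $\vartheta_n(x)=2\arctan(2x/n)$. We look for real numbers $x_1<\dots<x_w$ and $y_1<\dots<y_w$ such that
\begin{align}
w\vartheta_1(x_a)+\sum_j\vartheta_1(x_a-y_j)-\sum_b\vartheta_2(x_a-x_b)&=\pi(2a-w-1)\,,\label{eq:log1}\\
\sum_a\vartheta_1(y_j-x_a)-\sum_{l\,:\,\eps_l\neq\eps_j}\vartheta_2(y_j-y_l)&=\frac\pi2(2j-w-1)\,.\label{eq:log2}
\end{align}
Given a solution, we write $\lambda_a=\frac12+ix_a$ and $\mu_j=1+iy_j$, and we denote by $q_\lambda$ and $q_\mu$ the monic polynomials with these roots.

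\begin{proposition}\label{prop:six}
For every solution of \eqref{eq:log1}--\eqref{eq:log2}, there are $z_1,z_2,\omega$ of modulus one such that, for $1<u<3/2$, the transfer matrix $T(u)$ on $V_2^{\otimes w}$ with all $\theta_j=0$ has the eigenvalue
\begin{equation}\label{eq:six}
\begin{split}
\Lambda(u)={}&z_2\Big(\frac{u-1}u\Big)^w\frac{q_\lambda(u+1)}{q_\lambda(u)}+z_1\frac{q_\lambda(u-1)}{q_\lambda(u)}\frac{q_\mu(u+1)}{q_\mu(u)}\\
&-\omega\prod_j\Big(1+\frac{\eps_j}{u-\mu_j}\Big)-\omega^{-1}\prod_j\Big(1-\frac{\eps_j}{u-\mu_j}\Big)\\
&+z_1^{-1}\frac{q_\lambda(u)}{q_\lambda(u-1)}\frac{q_\mu(u-1)}{q_\mu(u)}+z_2^{-1}\Big(\frac{u-1}{u-2}\Big)^w\frac{q_\lambda(u-2)}{q_\lambda(u-1)}\,.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:nesting}(i) with $c=1$ to the spectral datum of Example \ref{ex:base}, the parameters of the sites being the $\lambda_a$. The equations \eqref{eq:bethe} become
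\begin{equation}\label{eq:mult2}
\prod_a\frac{\mu_j-\lambda_a}{\mu_j-\lambda_a-1}\prod_{l\,:\,\eps_l\neq\eps_j}\frac{\mu_j-\mu_l-1}{\mu_j-\mu_l+1}=z_1\omega^{-\eps_j}\,.
\end{equation}
We then apply Theorem \ref{thm:nesting}(ii) to the resulting spectral datum, with $\varphi(u)=u^w$. By \eqref{eq:kj}, the equations \eqref{eq:bethe} become
\begin{equation}\label{eq:mult1}
\Big(\frac{\lambda_a}{\lambda_a-1}\Big)^w\prod_j\frac{\lambda_a-\mu_j+1}{\lambda_a-\mu_j}\prod_{b\neq a}\frac{\lambda_a-\lambda_b-1}{\lambda_a-\lambda_b+1}=\frac{z_2}{z_1}\,,
\end{equation}
and \eqref{eq:Lambda} becomes \eqref{eq:six}. The non-integrality assumptions hold in both steps.

It remains to choose $z_1,z_2,\omega$. We have $(ix+n/2)/(ix-n/2)=-e^{i\vartheta_n(x)}$. By \eqref{eq:log2}, the left hand side of \eqref{eq:mult2} has modulus one and depends only on $\eps_j$. This determines $z_1\omega$ and $z_1\omega^{-1}$. By \eqref{eq:log1}, the left hand side of \eqref{eq:mult1} has modulus one and does not depend on $a$. This determines $z_2$.
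\end{proof}

\subsection{Existence and distribution of the roots}
Consider the probability densities
\[\rho_1(x)=\frac{\cosh(\pi x/2)}{\sqrt2\cosh(\pi x)}\,,\qquad\rho_2(x)=\frac1{2\cosh(\pi x/2)}\,,\]
whose Fourier transforms $\hat\rho(p)=\int e^{ipx}\rho(x)\,dx$ are
\begin{equation}\label{eq:rhohat}
\hat\rho_1(p)=\frac{\cosh(p/2)}{\cosh p}\,,\qquad\hat\rho_2(p)=\frac1{\cosh p}\,.
\end{equation}

\begin{theorem}\label{thm:roots}
For every odd $w\geq3$, one can choose a solution of \eqref{eq:log1}--\eqref{eq:log2} in such a way that $\frac1w\sum_a\delta_{x_a}$ and $\frac1w\sum_j\delta_{y_j}$ converge weakly to $\rho_1(x)\,dx$ and $\rho_2(x)\,dx$ as $w\to\infty$.
\end{theorem}

\begin{proof}
Let $\Theta_n$ be the primitive of $\vartheta_n$ vanishing at $0$, and let $\Theta_0(x)=\pi|x|$. On the closed chamber $x_1\leq\dots\leq x_w$, $y_1\leq\dots\leq y_w$, we consider the action $\mathcal S=\mathcal S_0+\mathcal S_1$, where
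\begin{align*}
\mathcal S_0={}&w\sum_a\Theta_1(x_a)+\sum_{a,j}\Theta_1(x_a-y_j)\\
&-\sum_{a<b}(\Theta_0+\Theta_2)(x_b-x_a)-\frac12\sum_{j<l}(\Theta_0+\Theta_2)(y_l-y_j)\,,\\
\mathcal S_1={}&\frac12\sum_{j<l}\eps_j\eps_l\,\Theta_2(y_l-y_j)\,.
\end{align*}
The terms $\Theta_0$ are linear on the chamber, so $\mathcal S$ is smooth there. Its partial derivatives in $x_a$ and $y_j$ are the left hand sides minus the right hand sides of \eqref{eq:log1} and \eqref{eq:log2}. We show that $\mathcal S$ has a minimum, that minimizers have the stated distribution, and that they lie in the interior of the chamber. Below, $C$ denotes various absolute constants.

\smallskip
\emph{Step 1: the term $\mathcal S_0$.} Put $s=e^{-|p|/2}$, $X=\sum_ae^{ipx_a}$ and $Y=\sum_je^{ipy_j}$. For $n=0,1,2$, we have $\Theta_n(x)=\int_\R s^n(1-\cos px)\,p^{-2}dp$. So $\mathcal S_0$ is the integral against $p^{-2}dp$ of $\mathcal Q(X,Y)-ws\Rea X$ plus a function of $p$ and $w$ only, where
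\[\mathcal Q(X,Y)=\frac{1+s^2}2|X|^2-s\Rea(X\overline Y)+\frac{1+s^2}4|Y|^2\,.\]
This Hermitian form has determinant $(1+s^4)/8$, and is positive definite uniformly in $p$. The minimum of $\mathcal Q(X,Y)-ws\Rea X$ is attained at
\[X=\frac{ws(1+s^2)}{1+s^4}=w\hat\rho_1\,,\qquad Y=\frac{2ws^2}{1+s^4}=w\hat\rho_2\,.\]
Completing the square, $\mathcal S_0$ differs by a constant depending only on $w$ from
\[\mathcal E=\int_\R\mathcal Q(X-w\hat\rho_1,\,Y-w\hat\rho_2)\,\frac{dp}{p^2}\,.\]
Let $D_1(t)=\sharp\{a\mid x_a\leq t\}-w\int_{-\infty}^t\rho_1$, and define $D_2$ in the same way from the $y_j$ and $\rho_2$. By Plancherel's theorem,
\begin{equation}\label{eq:energy}
C^{-1}\mathcal E\leq\|D_1\|_{L^2}^2+\|D_2\|_{L^2}^2\leq C\mathcal E\,.
\end{equation}
Let $\varrho$ be the largest of the $|x_a|$ and $|y_j|$. The densities decay exponentially, so $|D_1|$ or $|D_2|$ is at least $1/2$ on an interval of length at least $\varrho-C\log w$. Hence
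\begin{equation}\label{eq:radius}
\varrho\leq C(\mathcal E+\log w)\,.
\end{equation}

\smallskip
\emph{Step 2: the term $\mathcal S_1$.} As $w$ is odd, one of the sums $\sum_{j\leq i}\eps_j$ and $\sum_{l>i}\eps_l$ vanishes for every $i$. It follows that $\sum_{j<l}\eps_j\eps_l(y_l-y_j)=0$. So we may replace $\Theta_2$ by $\Theta_2-\Theta_0$ in $\mathcal S_1$. On $[0,\infty)$, the function $\Theta_0-\Theta_2$ is increasing, vanishes at $0$, and is at most $C\log(2+y)$. For fixed $j$, the sum over $l$ is alternating with monotone terms, and is bounded by its largest term. Therefore
\begin{equation}\label{eq:S1}
|\mathcal S_1|\leq Cw\log(2+\varrho)\,.
\end{equation}

By \eqref{eq:radius} and \eqref{eq:S1}, $\mathcal E+\mathcal S_1$ tends to $+\infty$ with $\varrho$, so it has a minimum. If we place the $x_a$ and the $y_j$ at the quantiles $\frac1{2w},\frac3{2w},\dots$ of $\rho_1$ and $\rho_2$, then $\mathcal E$ and $\varrho$ are $O(\log w)$. So, at a minimizer,
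\[\mathcal E\leq Cw\log w+Cw\log(2+\mathcal E)\,,\]
which gives $\mathcal E=O(w\log w)$. By \eqref{eq:energy}, $D_1/w$ and $D_2/w$ tend to zero in $L^2$. This implies the weak convergence.

\smallskip
\emph{Step 3: minimizers are interior.} Suppose that $x_a=\dots=x_b$, with $a<b$, is a maximal block of equal coordinates of a minimizer. We may decrease $x_a$ or increase $x_b$ within the chamber, so $\partial_{x_a}\mathcal S\leq0\leq\partial_{x_b}\mathcal S$. But \eqref{eq:log1} shows that $\partial_{x_a}\mathcal S-\partial_{x_b}\mathcal S=2\pi(b-a)>0$, a contradiction.

Suppose that $y_j=\dots=y_l$, with $j<l$, is a maximal block. From \eqref{eq:log2}, we get
\[\partial_{y_j}\mathcal S-\partial_{y_l}\mathcal S=\pi(l-j)+\frac{\eps_j-\eps_l}2\sum_{i=1}^w\eps_i\,\vartheta_2(y_j-y_i)\,.\]
The last sum is an alternating sum of an odd number of monotone terms, so it lies between its first and last terms. Both are in $(-\pi,\pi)$. Hence the difference is positive, and we get the same contradiction. A minimizer is therefore an interior critical point, that is, a solution of \eqref{eq:log1}--\eqref{eq:log2}.
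\end{proof}

\section{The lower bounds}\label{sec:main}

In this section, we evaluate \eqref{eq:six} on the roots given by Theorem \ref{thm:roots} and prove the main results.

\subsection{Growth of the eigenvalue}
At $u=1$, several terms of \eqref{eq:six} have the same size and could cancel. We therefore work at $u=1+\delta$.

\begin{proposition}\label{prop:growth}
For $\delta>0$ small enough, $\frac1w\log|\Lambda(1+\delta)|$ converges, as $w\to\infty$ through odd values, to a limit $h(\delta)$. Moreover, $h(\delta)\to\log\kappa$ as $\delta\to0$.
\end{proposition}

\begin{proof}
For $a>0$ and $n=1,2$, put $U_n(a)=\int\log|a+ix|\,\rho_n(x)\,dx$. Then
\begin{equation}\label{eq:U}
U_n(a)-U_n(b)=\int_0^\infty(e^{-bp}-e^{-ap})\,\hat\rho_n(p)\,\frac{dp}p\,.
\end{equation}
For $a,b>0$, the function $\log|a+ix|-\log|b+ix|$ is bounded and continuous. Since the signs $\eps_j$ alternate, the $y_j$ of either sign have the limit distribution $\frac12\rho_2$. So, by Theorem \ref{thm:roots}, each of the six terms of \eqref{eq:six} at $u=1+\delta$ has an exponential growth rate in $w$.

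The rates of the first and last terms are at most $\log\delta+O(1)$. The rates of the terms with coefficients $z_1$ and $z_1^{-1}$ are respectively
\begin{align*}
h_-(\delta)&=U_1(\tfrac12-\delta)-U_1(\tfrac12+\delta)+U_2(1+\delta)-U_2(\delta)\,,\\
h(\delta)&=U_1(\tfrac12+\delta)-U_1(\tfrac12-\delta)+U_2(1-\delta)-U_2(\delta)\,.
\end{align*}
The two middle terms have rate $\frac12U_2(1+\delta)+\frac12U_2(1-\delta)-U_2(\delta)$, which is the average of $h_-(\delta)$ and $h(\delta)$. By \eqref{eq:U} and \eqref{eq:rhohat},
\[h(\delta)-h_-(\delta)=\int_0^\infty2\sinh(\delta p)\,\frac{2e^{-p/2}\cosh(p/2)-e^{-p}}{\cosh p}\,\frac{dp}p=\int_0^\infty\frac{2\sinh(\delta p)}{p\cosh p}\,dp>0\,.\]
Furthermore, by dominated convergence,
\[\lim_{\delta\to0}h(\delta)=\int_0^\infty\frac{1-e^{-p}}{p\cosh p}\,dp\,.\]
So, for small $\delta$, the rate $h(\delta)$ is strictly larger than the five others, and it is the growth rate of $\Lambda(1+\delta)$.

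To compute the integral, write $1/\cosh p=2\sum_{j\geq0}(e^{-(4j+1)p}-e^{-(4j+3)p})$. The summands are positive, and Frullani's formula gives
\[2\log\prod_{j\geq0}\frac{(4j+2)(4j+3)}{(4j+1)(4j+4)}=2\log\frac{\Gamma(1/4)\,\Gamma(1)}{\Gamma(1/2)\,\Gamma(3/4)}\,.\]
As $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$, this equals $\log\kappa$ by \eqref{eq:kappa}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{thm:entropy}
For every $m\geq1$, we have $Z_m\geq\kappa^{m^2}$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:transfer}, \ref{prop:six} and \ref{prop:growth}, we have $e^{m^2h(\delta)}\leq b_m(1+\delta)$ for all small $\delta>0$. Letting $\delta\to0$, we obtain $\kappa^{m^2}\leq6^mZ_m$ for every $m$. Applying this to $lm$ and using Lemma \ref{lem:submult}, we get $\kappa^{m^2}\leq6^{m/l}Z_m$. The result follows by letting $l\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
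For every $n\geq3$, there is a planar Laman graph $G$ with $n$ vertices such that $r(G)\geq\kappa^{\,n-8\sqrt n}$.
\end{theorem}

\begin{proof}
Joining a new vertex to both ends of an edge of a planar Laman graph gives a planar Laman graph. If the three lengths form a non-degenerate triangle, it doubles the number of real realizations. Starting from a triangle, this proves the theorem for $n\leq64$, where the exponent is not positive.

For $n>64$, let $m=\lfloor\sqrt n\rfloor-3$. Then $m^2+6m+2\leq n$ and $m^2\geq n-8\sqrt n$. By Proposition \ref{prop:Gm} and Theorem \ref{thm:entropy}, we have $r(G_m)\geq2\kappa^{m^2}$. We obtain $G$ by adding vertices to $G_m$ as above.
\end{proof}

\begin{remark}
By \cite{PY}, the Martin invariant of a $4$-regular graph is the number of partitions into two spanning trees of the graph with one vertex removed. It is the sum of the Martin invariants of the three splittings at a vertex without loops, and it is positive for $4$-edge-connected graphs. The proof of Proposition \ref{prop:Gm} thus shows that the Martin invariant of $\widetilde H_m$ is at least $Z_m$. So Theorem \ref{thm:entropy} also gives planar graphs with $n$ vertices and at least $\kappa^{\,n-O(\sqrt n)}$ partitions into two spanning trees.
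\end{remark}

\end{document}
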